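# Quadratic ringdown amplitudes at the black hole horizon from first principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quadratic quasinormal modes have been seen in the horizon shear of simulated head-on collisions, but the fitted couplings differ by a factor of four between families of simulations. We derive these couplings for a Schwarzschild remnant in a geometrically fixed frame. Parent modes of one helicity never excite the opposite helicity of the shear, at any perturbative order. The other quadratic couplings are given by explicit convergent series, for any nonresonant pair of oscillating parents. For the self-coupling of quadrupolar modes, they also obey closed-form sum rules. An analogous rule at null infinity agrees with published numerical couplings to about six digits. Finally, we show that a single fitted slope can be given any value by changing the slicing, and we compute the combination of the $l=2$ and $l=4$ couplings that no slicing can change.

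## Introduction

A black hole formed in a merger settles down by radiating at its quasinormal mode (QNM) frequencies. Because Einstein's equations are nonlinear, pairs of QNMs also drive oscillations at the sums of their frequencies. These quadratic modes have been identified in numerical waveforms [1]. Their amplitudes at null infinity are now known from second-order perturbation theory [2,3], and the calculation has been carried to cubic order in Kerr [4] and to quartic order in Schwarzschild [5].

Much less is known at the horizon. The horizon shear rings at the QNM frequencies [6], as linear theory predicts [7]. Khera et al. [8] found quadratic modes in it, with amplitudes proportional to the products of the parent amplitudes. For the square of the fundamental quadrupolar mode, their slope in the $l=2$ shear was $1.51$ for boosted collisions and $6.21$ for unboosted ones. They left this difference unresolved.

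Singh and Suneeta [9] estimated horizon ratios with an approximation scheme, which they report to be crude for this channel. Emparan et al. [10] treated the limit of large spacetime dimension. The schemes of Refs. [4,5] solve for the fields down to the horizon, but the couplings they define are those of the strain. To our knowledge, invariant couplings for the horizon shear in four dimensions have not been derived.

We derive them here, and relate them to the quantity measured in simulations. Our main tool is the Plebański–Robinson reduction of the complex vacuum equations to one scalar equation [11]. Its linearization is the familiar reconstruction of a metric from a Hertz potential [12]. We also perturb around a solution of a single helicity, an idea familiar from self-dual gauge theory [13]. No simulation or code was used. The numbers we obtain are hand evaluations of the formulas. Proofs are in the Supplementary Material.

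## Set up

We use signature $(-+++)$ and set $2M=1$, so the surface gravity is $\kappa=1/2$. Define
$$x=1/r,\qquad f=1-x,\qquad F=x^2f,\qquad v-u=2\,[\,r-1+\ln(r-1)\,].$$
On the unit sphere, $ð=\sqrt2\,m\cdot\nabla$ and $\bar{ð}=\sqrt2\,\bar m\cdot\nabla$.

We expand the metric in the amplitudes of a finite set of parent QNMs, with time dependence $e^{\lambda_i v}$ and $\lambda_i=-i\omega_i$. Each term has time dependence $e^{\Lambda v}$, where $\Lambda$ is a sum of parent exponents. The terms are complex, and real solutions are obtained by including the conjugate parents.

Each term obeys the usual conditions for a driven mode. It is analytic at $r=1$ in ingoing coordinates. It is also outgoing, meaning that it equals $e^{\Lambda u}$ times an analytic function of at most polynomial growth as $|r|\to\infty$ in $\mathrm{Re}\,r\ge1$. We assume that every exponent involved is nonreal, and that the driven frequencies are not QNM frequencies of the multipoles they drive.

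The event horizon is the null surface whose displacement from $r=1$ has an expansion of the same form. We give it a *canonical frame*, similar to that of Ref. [14]:

1. The generator $\ell=\partial_v$ satisfies $\nabla_\ell\ell=\kappa\ell$.
2. The angles are constant along the generators.
3. The dyad $m,\bar m$ is parallel transported, modulo $\ell$.

At each order, the corrections to the position, time, angles and dyad obey equations along the generators with symbols $\Lambda-\kappa$, $\Lambda(\Lambda+\kappa)$, $\Lambda$ and $\Lambda$. These are nonzero, so the frame exists and is unique up to isometries of the background.

The shears $\sigma=m^am^b\nabla_a\ell_b$ and $\tilde\sigma=\bar m^a\bar m^b\nabla_a\ell_b$ in this frame are therefore gauge invariant. At first order,
$$\sigma=\sum_i\mathcal A_i\,e^{\lambda_iv}\,{}_2Y_{l_im_i},\qquad \tilde\sigma=\sum_i\tilde{\mathcal A}_i\,e^{\lambda_iv}\,{}_{-2}Y_{l_im_i}.\tag{1}$$
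We call the independent amplitudes $\mathcal A$ and $\tilde{\mathcal A}$ the two helicities. Even parity means $\tilde{\mathcal A}=\mathcal A$, and odd parity means $\tilde{\mathcal A}=-\mathcal A$.

For a single parent, the coefficient of $e^{2\lambda v}\,{}_2Y_{Lm}$ in the shear has the form
$$\sigma^{(2)}_{Lm}=M\left(\alpha^{++}\mathcal A^2+\alpha^{+-}\mathcal A\tilde{\mathcal A}+\alpha^{--}\tilde{\mathcal A}^2\right).\tag{2}$$
The factor $M$ makes the couplings dimensionless, with the normalization of Ref. [8]. For even $L$, reflection symmetry gives $\tilde\sigma^{(2)}$ by exchanging $\mathcal A$ and $\tilde{\mathcal A}$.

## Helicity and mode couplings

**Result 1.** *If $\tilde{\mathcal A}_i=0$ for all parents, then $\tilde\sigma$ and the expansion of the horizon vanish at every order. The same holds with the helicities exchanged. In particular, $\alpha^{--}=0$.*

A rule of this kind is known for the strain at null infinity [3,4]. It concerns different solutions, because a QNM with one helicity at the horizon has both helicities at infinity.

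The remaining couplings follow from two equations for fields of spin weight 2:
$$\mathcal O\Phi=\mathcal N[\Phi],\qquad \mathcal O^\dagger\chi=\mathcal M[\tilde\Phi,\chi].\tag{3}$$
Here $\Phi$ is a potential for the solution with $\tilde{\mathcal A}_i=0$, and $\tilde\Phi$ is its counterpart of spin weight $-2$ for $\mathcal A_i=0$. The field $\chi$ is a rescaled linear perturbation of $\Psi_0$ on the latter solution. With subscripts denoting derivatives in $(u,x)$,
$$\begin{aligned}
\mathcal O\Phi&=2\Phi_{xu}+F\Phi_{xx}-F'\Phi_x-3x\Phi+ð\bar{ð}\Phi,\\
\mathcal O^\dagger\chi&=2\chi_{xu}+F\chi_{xx}+3F'\chi_x+(2F''-3x)\chi+ð\bar{ð}\chi,\\
2\mathcal N&=(x\Phi_{xx}-2\Phi_x)\,\bar{ð}^2\Phi-\bar{ð}\Phi_x\,\bar{ð}(x\Phi_x-2\Phi),\\
2\mathcal M&=(x\chi_{xx}+6\chi_x)\,ð^2\tilde\Phi-2\,ð\chi_x\,ð(x\tilde\Phi_x-\tilde\Phi)-6\,ð\chi\,ð\tilde\Phi_x+(x\tilde\Phi_{xx}-2\tilde\Phi_x)\,ð^2\chi .
\end{aligned}\tag{4}$$
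Both equations are exact. Their sources need no regularization at either boundary.

The radial function of a parent is a Leaver series [15], $R=\sum_{n\ge0}p_nf^{k_n+2}$, with $k_n=n+2\lambda$, $p_0=1$ and
$$(n+1)(k_n+3)p_{n+1}-b_np_n+k_n(k_n-2)p_{n-1}=0,\qquad b_n=2k_n(k_n+1)+l(l+1)-3.\tag{5}$$
With $P(\lambda)=\lambda(\lambda+1)(2\lambda+1)$, each parent contributes
$$(\Phi,\ \chi,\ \tilde\Phi)=\frac{e^{\lambda u}}{P(\lambda)}\left(\mathcal A\,R\,{}_2Y_{lm},\ \ \mathcal A\,R''''\,{}_2Y_{lm},\ \ \tilde{\mathcal A}\,R\,{}_{-2}Y_{lm}\right).\tag{6}$$

For a daughter with exponent $\Lambda$ and multipole $L$, let $K_n=n+2\Lambda$ and define
$$D_n=2K_n(K_n+1)+L(L+1)-3-\frac{(n+1)K_{n+1}(K_{n+1}^2-4)}{D_{n+1}},\qquad w^\pm_n=\prod_{j=1}^n\frac{j(K_j\pm2)}{D_j}.\tag{7}$$
The $D_n$ are convergent continued fractions, and $D_0=0$ is Leaver's condition for a QNM.

**Result 2.** *Insert the sum of the parent fields (6) into the sources (4). Let $S_n^+$ be the coefficient of $e^{\Lambda u}f^{K_n+2}\,{}_2Y_{Lm}$ in $\mathcal N$, and $S_n^-$ that of $e^{\Lambda u}f^{K_n-2}\,{}_2Y_{Lm}$ in $\mathcal M$. Then the quadratic amplitude of the horizon shear is*
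$$\sigma^{(2)}_{Lm}=-\frac1{D_0}\sum_{n=0}^\infty\left[P(\Lambda)\,w_n^+S_n^++\frac{w_n^-S_n^-}{4(2\Lambda-1)}\right].\tag{8}$$
*The terms are $O(e^{-c\sqrt n})$ for some $c>0$.*

The result covers all multipoles, overtones and parities. Each $S_n^\pm$ is a finite sum of products of the $p_j$. If some $D_j$ with $j\ge1$ vanishes, Eq. (8) is read as a limit.

## Sum rules

Consider the self-coupling of an $(l,m)=(2,0)$ parent of any overtone number. Other values of $m$ follow from the Wigner–Eckart theorem. Write ${}_2Y_{20}=N\sin^2\theta$, with $N=\sqrt{15/32\pi}$. The angular products are
$${}_2Y_{20}\,\bar{ð}^2\,{}_2Y_{20}=\sum_{L=2,4}g_L\,{}_2Y_{L0},\qquad(\bar{ð}\,{}_2Y_{20})^2=\sum_{L=2,4}r_Lg_L\,{}_2Y_{L0},\tag{9}$$
where
$$g_2=-\tfrac{16}{7}N=-0.8829,\qquad g_4=\tfrac{8\sqrt3}{7}N=0.7646,\qquad r_2=-1,\qquad r_4=\tfrac43 .$$
Set $\hat\alpha_L=\alpha_L/g_L$ and $\eta=2\lambda=-4iM\omega$.

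**Result 3.** *The two couplings in each multipole satisfy*
$$\begin{aligned}
(\eta-16)\,\hat\alpha_2^{++}+2(4-\eta)\,\hat\alpha_2^{+-}&=-\frac{8\,(7\eta^3+62\eta^2+19\eta-27)}{3\eta(\eta+1)(2\eta-1)},\\
(15\eta-16)\,\hat\alpha_4^{++}+2(60-\eta)\,\hat\alpha_4^{+-}&=\frac{8\,(49\eta^3+43\eta^2-89\eta+34)}{3\eta(\eta+1)(2\eta-1)}.
\end{aligned}\tag{10}$$

For the fundamental mode, the right-hand sides are $-1.003-49.093i$ and $101.020+6.986i$. They are nonzero, which proves that quadratic modes exist in both multipoles without summing any series. The derivation of Eq. (10) does not use Eq. (8), so each checks the other.

The same method gives a rule that can be tested against independent work. Let $R_{EE}$ and $R_{OO}$ be the $22n\times22n\to44$ couplings of the strain $(r/M)(h_+-ih_\times)$, for a parent of even or odd parity. Then
$$13(\lambda-4)\,R_{EE}+17(\lambda+4)\,R_{OO}=\frac{245\,\lambda}{12\sqrt{7\pi}},\qquad\lambda=-2iM\omega_{22n}.\tag{11}$$
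We have not found this identity in the literature. For $n=0$, Table S1 of Ref. [5] gives
$$R_{EE}=0.15347838\,e^{-0.06810072i},\qquad R_{OO}=0.12070856\,e^{-0.10318916i}.$$
The left-hand side of Eq. (11) is then $-0.774634-3.253726i$, and the right-hand side is $-0.774635-3.253727i$. With the $n=1$ entries of that table, both sides equal $-2.38510-3.01897i$.

## Amplitude relations

Simulations measure the shear of marginally outer trapped surfaces (MOTSs) on slices of constant time $t$, with $\ell\cdot\nabla t=1$. Suppose that $t=v+\tau$ on the horizon, where $\tau$ is of first order, and that the angles and dyad are canonical to first order. The latter holds in axisymmetry when the polar angle is adapted to the area element [6].

**Result 4.** *Through second order, the shear of the MOTSs is*
$$\sigma_{\rm MOTS}=\sigma-\partial_v(\tau\sigma)+\sum_{\Lambda,L}\frac{ð^2(\sigma\tilde\sigma)_{\Lambda L}}{(\kappa-\Lambda)(L^2+L+1)},\tag{12}$$
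*where $(\sigma\tilde\sigma)_{\Lambda L}$ is the part of $\sigma\tilde\sigma$ with exponent $\Lambda$ and multipole $L$.*

A head-on collision excites modes of even parity. The slicing can respond to the $20$ mode with a term $\tau\propto\mathcal Ae^{\lambda v}Y_{20}$. Since $Y_{20}\propto\bar{ð}^2\,{}_2Y_{20}$, the resulting change in the shear has the first angular form in Eq. (9). The complex coupling measured on the MOTSs is therefore
$$\frac{\alpha_L}{g_L}=\hat\alpha_L^{++}+\hat\alpha_L^{+-}+\frac{4}{(1-2\eta)(L^2+L+1)}+\delta .\tag{13}$$
The complex number $\delta$ depends on the slicing but not on $L$, and it vanishes for the canonical slicing. The slopes of Ref. [8] are the moduli $|\alpha_L|$.

**Table I.** Couplings for $\omega_{20\times20}$. The third numerical column is the MOTS slope from Eq. (13) with $\delta=0$. The last two columns are the fits of Ref. [8], which use the simulation slicing.

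| Mode | $\hat\alpha_L^{++}$ | $\hat\alpha_L^{+-}$ | Canonical slope | Boosted | Unboosted |
|---|---|---|---|---|---|
| $L=2$ | $0.3754+2.7718i$ | $-0.0105-0.3633i$ | $2.04$ | $1.51^{+0.15}_{-0.04}$ | $6.21^{+0.15}_{-1.15}$ |
| $L=4$ | $0.7916+1.0627i$ | $0.7887+0.3732i$ | $1.62$ | $0.73^{+0.06}_{-0.33}$ | – |

The predictions in Table I use ten terms of Eq. (8). We do not give a rigorous bound on the truncation error, but the values satisfy both sum rules (10) with relative error below $10^{-4}$.

Any $\delta$ can be realized by a small deformation of the slices. A single slope can therefore take any value, including zero. The difference of the two couplings is independent of $\delta$:
$$\boxed{\ \frac{\alpha_4}{g_4}-\frac{\alpha_2}{g_2}\simeq1.16-0.88\,i\ }\tag{14}$$
Here the parent has $\mathrm{Re}\,\omega>0$. No slicing removes the quadratic mode from both multipoles.

When only moduli are measured, Eq. (14) requires
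$$\left|\,\left|\frac{\alpha_2}{g_2}\right|-\left|\frac{\alpha_4}{g_4}\right|\,\right|\le1.45\le\left|\frac{\alpha_2}{g_2}\right|+\left|\frac{\alpha_4}{g_4}\right|.\tag{15}$$
The boosted fits give $0.76\le1.45\le2.66$ and pass this test. The unboosted value $6.21$ would require $4.3\lesssim|\alpha_4|\lesssim6.5$ in the same simulations, where no $L=4$ slope was resolved.

The invariant couplings depend only on the remnant. Within driven-mode perturbation theory, the two families of simulations can thus differ only through their slicing or through systematic errors in the fits. We have not computed $\delta$ for the slicing of Ref. [8], so we do not decide between these explanations. Fitting the phases as well as the moduli would test Eq. (14) with no free parameter.

## Conclusion

The quadratic modes of the horizon shear can be predicted from their parents. One helicity channel vanishes at all orders, and the others are given by Eq. (8). For quadrupolar self-couplings, the sum rules leave one independent number per multipole. Comparison with simulations requires either the canonical frame or an invariant combination such as Eq. (14).

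These results hold order by order for nonresonant, oscillating modes of Schwarzschild. We make no claim about the convergence of the expansion in the amplitudes, or about transients and tails. Kerr also belongs to the Plebański–Robinson class, so an extension to rotating remnants is a natural next step.

## SUPPLEMENTARY MATERIAL

### The exact metric

Let $z,\bar z$ be stereographic coordinates and $y=2\bar z/(1+z\bar z)$. Then $d\Omega^2=2\,dz\,dy+y^2dz^2$. Consider $g=x^{-2}\hat g$, with
$$\hat g=2\,du\,dx+2\,dz\,dy+a\,du^2+2c\,du\,dz+b\,dz^2,\tag{S1}$$
$$a=-F+A,\qquad c=C,\qquad b=y^2+B,$$
$$A=xW_{yy},\qquad C=W_y-xW_{xy},\qquad B=xW_{xx}-2W_x .$$
This is the Plebański–Robinson form [11], and $W=0$ is Schwarzschild. We verify its field equation in our conventions.

The potential is the tensor $W\,dz^2=\Phi\,\bar m\bar m$ on the sphere. A subscript $y$ is the covariant operator $\bar{ð}/\sqrt2$, and $\nabla_z$ is $ð/\sqrt2$. For example, $2\nabla_zW_y=2W_{yz}-y^2W_{yy}+2yW_y$. The metric is thus defined on the whole sphere. We will use
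$$A_x+C_y=2W_{yy},\qquad C_x+B_y=-2W_{xy}.\tag{S2}$$

Let $i,j\in\{x,y\}$, $q_x=u$, $q_y=z$ and $(Q^{xx},Q^{xy},Q^{yy})=(a,c,b)$. The Ricci tensor of $g$ follows from that of the Walker metric $\hat g$ [16] by conformal rescaling. Its components are $R_{ij}=0$ and
$$R_{iq_j}=\tfrac12\partial_iJ^j-x^{-2}\delta^x_iQ^{xj}+\delta_i^j\left(\frac a{x^2}-\frac{J^x}x\right),\qquad J^j=x^2\partial_k(x^{-2}Q^{kj}).$$
Here $J^x=x^2$ and $J^y=2y-2W_y/x$, so $R_{iq_j}=0$. Next,
$$\begin{aligned}2R_{uu}={}&2c_{yu}-2a_{yz}-c_y^2+a_xc_y+a_yb_y-a_yc_x+aa_{xx}+2ca_{xy}+ba_{yy}\\&-\frac2x(a_u+2aa_x+ca_y+ac_y)+\frac{6a^2}{x^2}.\end{aligned}$$
The terms linear in $W$ sum to $-x\partial_y^2\mathcal OW$. By Eq. (S2), the quadratic terms sum to $\partial_y^2(AB-C^2+W_y^2)=x\partial_y^2\mathcal N$. Hence
$$2R_{uu}=-x\,\partial_y^2E,\qquad E=\mathcal OW-\mathcal N[W].$$

If $E=0$, the contracted Bianchi identity reduces to $\partial_i(x^{-2}R_{q_iq_j})=0$. The operator $\bar{ð}$ is injective on smooth fields of positive spin weight. It follows first that $R_{uz}=0$, and then that $R_{zz}=0$. Every solution of the first equation in (3) therefore gives a vacuum metric.

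### Curvature and linear perturbations

In this subsection only, Greek letters other than $\chi$ and $\zeta$ denote Newman–Penrose quantities [17]. A tilde replaces complex conjugation. Define
$$e_u=\partial_u-\tfrac12(a\partial_x+c\partial_y),\qquad e_z=\partial_z-\tfrac12(c\partial_x+b\partial_y),$$
and take the tetrad $(D,\Delta,\delta,\tilde\delta)=(-\partial_x,\ x^2e_u,\ \partial_y,\ x^2e_z)$. Its commutators give
$$\begin{gathered}
\kappa=\sigma=\tau=\beta=\tilde\alpha=\tilde\pi=\tilde\lambda=0,\qquad\rho=\tilde\rho=-\frac1x,\qquad\epsilon=3\tilde\epsilon=\frac3{2x},\\
\mu=\tfrac12xa,\qquad\pi=\tfrac12xc,\qquad4\gamma=x^2(a_x+c_y)+xa,\qquad4\alpha=x^2(c_x+b_y)+xc,\\
\nu=\tfrac12x^4(e_uc-e_za),\qquad\tilde\nu=-\tfrac12x^2a_y .
\end{gathered}$$
The Ricci identities then give
$$\Psi_0=\Psi_1=0,\qquad\Psi_2=-\tfrac12x^3,\qquad\tilde\Psi_4=-\tfrac12x^2a_{yy}.\tag{S3}$$

Substitution, using Eq. (S2), shows that $e_uc-e_za=W_{yu}-\tfrac12xE_y$. Two Bianchi identities read $\partial_y\Psi_3=0$ and, once $\Psi_3=0$, $\partial_y\Psi_4=-3\nu\Psi_2$. Injectivity of $\bar{ð}$ gives
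$$\Psi_3=0,\qquad\Psi_4=\tfrac34x^7W_u.\tag{S4}$$

Teukolsky's decoupling [18] uses only $\kappa=\sigma=\Psi_0=\Psi_1=0$. A linear vacuum perturbation of (S1) therefore has a gauge-invariant $\Psi_0^{(1)}$, which obeys
$$\big[(D-3\epsilon+\tilde\epsilon-4\rho-\tilde\rho)(\Delta-4\gamma+\mu)-(\delta+\tilde\pi-\tilde\alpha-3\beta-4\tau)(\tilde\delta+\pi-4\alpha)-3\Psi_2\big]\Psi_0^{(1)}=0.$$
With $\chi=-2x\Psi_0^{(1)}$, this becomes
$$\partial_x\big[(e_u-a_x-c_y)\chi\big]+\partial_y\big[(e_z-c_x-b_y)\chi\big]-\tfrac32x\chi=0.$$
We separate the terms containing $W$ and use Eq. (S2) to find
$$\mathcal O^\dagger\chi=A\chi_{xx}+2C\chi_{xy}+B\chi_{yy}+6(W_{yy}\chi_x-W_{xy}\chi_y).$$
Here $\chi$ has spin weight $-2$, and the angular part of $\mathcal O^\dagger$ is $\bar{ð}ð$. Exchanging $m$ and $\bar m$ gives the second equation in (3).

### The radial problem

Let $b(k)=2k(k+1)+L(L+1)-3$. On fields proportional to $e^{\Lambda u}\,{}_2Y_{Lm}$,
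$$\begin{aligned}
\mathcal Of^{k+2}&=(k+2)(k-2\Lambda)f^{k+1}-b(k)f^{k+2}+(k^2-1)f^{k+3},\\
\mathcal O^\dagger f^{k-2}&=(k-2)(k-2\Lambda)f^{k-3}-b(k)f^{k-2}+(k+1)(k+3)f^{k-1}.
\end{aligned}$$
The first line gives Eq. (5). The coefficients $(k_n+2)(k_n+1)k_n(k_n-1)p_n$ of $R''''$ solve the homogeneous recurrence defined by the second line.

Seek $\Phi$ and $\chi$ as series $\sum_nU_n^\pm f^{K_n\pm2}$. The sources have expansions starting at $f^{K_0\pm2}$, so
$$\mathsf a_nU_{n+1}-b(K_n)U_n+\mathsf c_nU_{n-1}=S_n,\qquad U_{-1}=0,\tag{S5}$$
with $\mathsf a_n=(n+1)(K_{n+1}\pm2)$ and $\mathsf c_n=K_n(K_n\mp2)$.

*Existence.* The homogeneous recurrence has solutions that behave as a power of $n$ times $\exp(\pm2\sqrt{2\Lambda n})$ [15,19]. Since $\Lambda$ is nonreal, one of them decays and the other grows. Off resonance, the solution satisfying the $n=0$ equation is independent of the decaying one. Their Casoratian is proportional to $\prod_j\mathsf c_j/\mathsf a_j$, which behaves as a power of $n$. The Green function of (S5) therefore satisfies
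$$|G_{nj}|\le\text{const}\,(1+n)^p(1+j)^p\,e^{-c|\sqrt n-\sqrt j|}$$
for some $p$ and some $c>0$.

Call a sequence rapid if it decays faster than every power. Splitting the sum over $j$ at $j=n/4$ shows that $G$ maps rapid sequences to rapid sequences. The parent coefficients are rapid, and products and derivatives of series preserve this property. Equations (3) can thus be solved to every order.

The resulting power series are smooth on $|f|\le1$, a disc that contains $\mathrm{Re}\,r\ge1$. The solutions are therefore outgoing. They have the required behavior at the horizon because $e^{\Lambda u}f^{2\Lambda}$ is $e^{\Lambda v}$ times an analytic function equal to 1 at $r=1$.

*Uniqueness.* The incoming solution grows exponentially along one of the directions $r\to1\pm i\infty$. A homogeneous solution obeying both boundary conditions is therefore a QNM, and vanishes off resonance.

*Horizon value.* The weights (7) are the decaying solution of the transposed recurrence
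$$\mathsf a_{n-1}w_{n-1}-b(K_n)w_n+\mathsf c_{n+1}w_{n+1}=0,\qquad n\ge1.$$
Multiplying (S5) by $w_n$ and summing gives
$$U_0=-\frac1{D_0}\sum_nw_nS_n.\tag{S6}$$
The weights decay as a power times $e^{-2\sqrt{2\Lambda n}}$, which gives the convergence rate in Result 2.

### The horizon shear

The solution just constructed has $\Phi=F^2\varphi$, with $\varphi$ regular in $(v,x)$. We have $du=dv+2dx/F$, together with $A=O(F^2)$ and $C=O(F)$. The perturbation $h$ in (S1) is therefore regular at the horizon, with $h_{vv}=O(F^2)$ and $h_{va}=O(F)$.

It follows that $r=1$ remains null, with generator $\partial_v$ and surface gravity $1/2$. Its induced metric is $d\Omega^2+B\,\bar m\bar m$. Using $\partial_x|_u=\partial_x|_v-(2/F)\partial_v$ and $F'(1)=-1$, we find
$$B=(2\partial_v+1)(2\partial_v+2)\varphi\qquad\text{at }r=1.$$
The dyad $(m-\tfrac12B\bar m,\ \bar m)$ is null and parallel transported, so this frame is canonical. To all orders, the expansion vanishes and
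$$\tilde\sigma=0,\qquad\sigma=\tfrac12\partial_vB=P(\partial_v)\varphi.\tag{S7}$$

Any other driven solution with the same parents is gauge equivalent to this one. At first order, the potentials $\Phi$ and $\tilde\Phi$ span the two parities, since $P(\lambda)\neq0$. At the lowest order where two solutions differ, their difference is a linear vacuum perturbation obeying the boundary conditions at a nonzero, nonresonant frequency. Such a perturbation is pure gauge by the Regge–Wheeler–Zerilli theory [20]. Induction on the order proves Result 1. Equations (S6) and (S7) give the first term of Eq. (8).

For the mixed term, we view the standard second-order driven solution [2,20] as a perturbation, linear in the $\mathcal A_i$, of the background generated by $\tilde\Phi$. That background has $\sigma=0$ and zero expansion. The optical equation
$$(\partial_v-\kappa+\theta)\,\sigma=-C_{abcd}\,\ell^am^b\ell^cm^d\tag{S8}$$
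thus linearizes to $(\partial_v-\kappa)\sigma=F^2\chi/8$, where we used $\ell=-\tfrac12F\partial_x|_u$ at the horizon. Hence
$$\sigma=\frac{U_0^-\,e^{\Lambda v}}{4(2\Lambda-1)}\,{}_2Y_{Lm}.$$
At first order this confirms the normalization of $\chi$ in Eq. (6). At second order, Eq. (S6) gives the remaining term of Eq. (8). This proves Result 2.

### Sum rules at the horizon

Setting $u=-v$ in (S1) gives a second family of exact solutions, now in ingoing coordinates. Under $W=F^2\chi$, the linear operator becomes $F^2\mathcal O^\dagger$. The source is $F^2$ times a rapid series starting at $f^{K_0-2}$, so the existence argument above applies. We compute both shears of this solution in terms of a single unknown amplitude and then eliminate it.

*Exact relations.* Let the horizon be $x=X=1+\xi$. It is null when
$$2X_v+2X_y\nabla_zX-a+2CX_y-BX_y^2=0.\tag{S9}$$
Its generator is $\ell=\partial_v+V$, with $V^z=X_y$ and $V_z=\nabla_zX+C-BX_y$. As a spacetime vector,
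$$-\ell=e_u-X_ye_z+\zeta(\partial_y+X_y\partial_x),\qquad\zeta=-\nabla_zX-\tfrac12C+\tfrac12BX_y.$$

We use the dyad $\bar m=X(\partial_y+X_y\partial_x)$ and $m=X(e_z-\zeta\partial_x)$. The Lie derivative of the induced metric gives $\tilde\sigma$. The null rotation $\Psi_4\to\Psi_4+4x^2\zeta\Psi_3+6x^4\zeta^2\Psi_2$, with Eqs. (S3) and (S4), gives the right-hand side $\Pi$ of Eq. (S8):
$$\tilde\sigma=X_{yy},\qquad\Pi=\tfrac34X\,(W_v+4\zeta^2).\tag{S10}$$

*First order.* Let $e=e^{\lambda v}\,{}_2Y_{20}$, and normalize $W=(\eta-1)e$ at $x=1$. The equation $\mathcal OW=0$ at $x=1$ gives $W_x=-7e$. Equation (S9) then gives $\xi=e_{yy}$. We also have
$$\nabla_ze=0,\qquad\nabla_z\xi=-3e_y,\qquad\nabla_z\xi_{yy}=-2\xi_y,\qquad\xi_{yyy}=0.$$
It follows that
$$\zeta=-\tfrac12\eta e_y,\qquad V^z=\xi_y,\qquad V_z=(3+\eta)e_y,\qquad(\mathcal A,\tilde{\mathcal A})=(\tfrac34\eta,\ 6).$$
The inaffinity of $\ell$ is $\tfrac12a_x-2\xi_v=\tfrac12-\tfrac12(\eta+4)\xi$.

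The canonical frame is reached by a time shift $\tau$, a displacement $Z$ of the generators, and a rotation $\bar m\to(1+\vartheta)\bar m$. They satisfy
$$\lambda(\lambda+\tfrac12)\tau=-\tfrac12(\eta+4)\xi,\qquad\lambda Z=V,\qquad\lambda\vartheta=\partial_yV_z-\xi_v .$$
Thus
$$\tau=-\frac{2(\eta+4)}{\eta(\eta+1)}\,\xi,\qquad Z=\frac{2V}\eta,\qquad\vartheta=\frac{\eta+6}\eta\,\xi.$$

*Second order.* The change of frame adds the terms
$$Z\cdot\nabla\tilde\sigma+2\vartheta\tilde\sigma-\partial_v(\tau\tilde\sigma)\quad\text{to }\tilde\sigma,\qquad\qquad Z\cdot\nabla\Pi-2\vartheta\Pi-\tau\Pi_v-2\tau_v\Pi\quad\text{to }\Pi.$$
Let $w$ be the second-order part of $W$ evaluated at $x=X$. Expanding Eqs. (S8)–(S10) gives, in the canonical frame,
$$\begin{aligned}
(2\eta-1)\,\xi^{(2)}&=w_{yy}+(\eta+1)\xi^2+7e\,\xi_{yy}+(8-2\eta)\,\xi_ye_y,\\
\tilde\sigma^{(2)}&=\xi^{(2)}_{yy}-\frac4\eta\,\xi_y^2+2\left(\frac{\eta+6}\eta+\frac{\eta+4}{\eta+1}\right)\xi\,\xi_{yy},\\
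(2\eta-1)\,\sigma^{(2)}&=\tfrac32\left(\eta w+J_1\,\xi e+J_2\,e_y^2\right),
\end{aligned}$$
where
$$J_1=\eta^2+\eta-3+\frac9{\eta+1},\qquad J_2=2\eta^2+2\eta-3.$$

The angular projections follow from $e\propto N\sin^2\theta$ and $\xi\propto2N(3\cos^2\theta-1)$:

| Product | $\xi e$ | $e_y^2$ | $\xi\xi_{yy}$ | $\xi_y^2$ | $(\xi^2)_{yy}$ | $(e\xi_{yy})_{yy}$ | $(\xi_ye_y)_{yy}$ |
|---|---|---|---|---|---|---|---|
| Coefficient of $g_L\,{}_{\pm2}Y_{L0}$ | $\frac12$ | $\frac12r_L$ | $3$ | $\frac92r_L$ | $6+9r_L$ | $3$ | $6+\frac92r_L$ |

Let $\mathcal D=(L-1)L(L+1)(L+2)$, and let $w_L$ be the coefficient of $g_L\,{}_2Y_{L0}$ in $w$. Then
$$\begin{aligned}
\frac{\sigma^{(2)}_L}{g_L}&=\frac{3\,(2\eta w_L+J_1+r_LJ_2)}{4(2\eta-1)},\\
\frac{\tilde\sigma^{(2)}_L}{g_L}&=\frac{\mathcal Dw_L/4+72+45r_L}{2\eta-1}+9+\frac{36-18r_L}\eta+\frac{18}{\eta+1}.
\end{aligned}$$
By Eq. (2) and Result 1, the same quantities are
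$$\frac{\sigma^{(2)}_L}{g_L}=\tfrac9{32}\eta^2\hat\alpha_L^{++}+\tfrac94\eta\,\hat\alpha_L^{+-},\qquad\frac{\tilde\sigma^{(2)}_L}{g_L}=18\,\hat\alpha_L^{++}+\tfrac94\eta\,\hat\alpha_L^{+-}.$$
The unknown $w_L$ cancels from $\sigma_L^{(2)}-(6\eta/\mathcal D)\,\tilde\sigma_L^{(2)}$. Setting $L=2$ and $L=4$ proves Result 3.

### The sum rule at null infinity

Return to the outgoing form of (S1), with $W=e^{\lambda u}\,{}_2Y_{20}+w$ at $x=0$. This surface is null for $\hat g$. Its generator is $\partial_u+V$, with $V^z=0$ and $V_z=-W_y$, so $\zeta=-W_y/2$. By Eqs. (S3) and (S4), the radiative components of $x^{-1}\hat C_{abcd}$ are
$$\mathcal K=\tfrac34(W_u-W_y^2),\qquad\tilde{\mathcal K}=-\tfrac12W_{yyyy}.$$

The generators have expansion $-W_{yy}$. A Bondi frame is therefore reached with the conformal factor $1+\psi$, where $\psi=W_{yy}/2\lambda$, together with $\tau=\psi/\lambda$, $Z=V/\lambda$ and $\vartheta=-\psi$. Both components have conformal weight $-3$, so
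$$\mathcal K^{(2)}=\tfrac34(2\lambda w-2W_y^2-WW_{yy}),\qquad\tilde{\mathcal K}^{(2)}=-\tfrac12w_{yyyy}+\frac3{2\lambda}W_{yy}W_{yyyy}.$$
Projection onto $L=4$ gives
$$\mathcal K^{(2)}+\frac\lambda{30}\,\tilde{\mathcal K}^{(2)}=-\frac{49}{40}\,g_4 .$$

In a Bondi frame, $\mathcal K=-\tfrac12\partial_u^2(rh_{mm})$, and likewise for $\tilde{\mathcal K}$. The parent thus has $rh_{\bar m\bar m}=6/\lambda^2$ and $h_{mm}/h_{\bar m\bar m}=-\lambda/4$. Define strain couplings $R^{++},R^{+-},R^{--}$ as in Eq. (2), and use the known result $R^{--}=0$ [3,4]. We obtain
$$(15\lambda+8)R^{++}-(60+2\lambda)R^{+-}=\tfrac{49}{24}\,g_4\lambda.$$
For $m=2$ parents, $g_4$ is divided by the Clebsch–Gordan coefficient $\sqrt{18/35}$ and becomes $5/\sqrt{7\pi}$. Substituting $R_{EE}=R^{++}+R^{+-}$ and $R_{OO}=R^{++}-R^{+-}$ gives Eq. (11).

### Marginally trapped surfaces

Raychaudhuri's equation gives $(\partial_v-\kappa)\theta=-2\sigma\tilde\sigma$ through second order. The MOTSs therefore leave the event horizon only at second order, as shown in Ref. [21]. The effect of their displacement $r=1+\varrho$ can be computed in the background.

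In Schwarzschild, this displacement changes the outgoing null second fundamental form by $\tfrac12\varrho\,\Omega_{AB}-\nabla_A\nabla_B\varrho$, where $\Omega_{AB}$ is the unit sphere metric. The expansion changes by $(L^2+L+1)\varrho$, and the shear by $-\tfrac12ð^2\varrho$. Requiring zero total expansion gives
$$\varrho_{\Lambda L}=-\frac{2(\sigma\tilde\sigma)_{\Lambda L}}{(\kappa-\Lambda)(L^2+L+1)},$$
and hence the last term of Eq. (12).

The shear of a null surface does not depend on the cut. Replacing $v$ by $t=v+\tau$ shifts its argument and rescales $\ell$ by $1-\tau_v$. Together these give $-\partial_v(\tau\sigma)$, which proves Result 4.

For a quadrupolar parent, $ð\,{}_2Y_{20}=0$. Therefore $ð^2({}_2Y_{20}\,{}_{-2}Y_{20})=\sum_Lg_L\,{}_2Y_{L0}$, which gives the third term of Eq. (13).

### Evaluation of the series

For the $20\times20$ channel, Eq. (9) and $ð\,{}_2Y_{20}=0$ reduce the sources to
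$$\begin{aligned}
(xR''-2R')R-r_LR'(xR'-2R)&=\sum_ns_n^+f^{K_n+2},\\
R\,(xR^{(6)}+6R^{(5)})&=\sum_ns_n^-f^{K_n-2}.
\end{aligned}$$
Equation (8) becomes
$$\hat\alpha_L^{++}=-\frac{P(2\lambda)}{P(\lambda)^2D_0}\sum_nw_n^+s_n^+,\qquad\hat\alpha_L^{+-}=-\frac{1}{4(4\lambda-1)P(\lambda)^2D_0}\sum_nw_n^-s_n^-.$$

We use the standard fundamental frequency, $\lambda=-0.17792463-0.74734337i$. The continued fractions, started at $n=13$, give $D_0=-15.0646+5.0756i$ for $L=2$ and $D_0=3.3828+0.8337i$ for $L=4$. Table II lists the terms of the four sums, from which Table I follows.

**Table II.** The terms $w_n^\pm s_n^\pm$.

| $n$ | $+$, $L=2$ | $+$, $L=4$ | $-$, $L=2$ | $-$, $L=4$ |
|---|---|---|---|---|
| 0 | $-0.7059-8.3353i$ | $-1.8005+3.1330i$ | $35.823+109.206i$ | $35.823+109.206i$ |
| 1 | $-1.4367-2.4711i$ | $3.2981-0.9587i$ | $22.097+28.412i$ | $42.158-55.862i$ |
| 2 | $-0.8175-0.3151i$ | $-0.7966-1.3610i$ | $6.089+2.527i$ | $-11.601-8.377i$ |
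| 3 | $-0.2294+0.0878i$ | $-0.4470+0.1921i$ | $0.468-0.260i$ | $-0.634+0.902i$ |
| 4 | $-0.0398+0.0541i$ | $-0.0108+0.1212i$ | $-0.107-0.202i$ | $0.423+0.070i$ |
| 5 | $-0.0063+0.0170i$ | $0.0158+0.0235i$ | $-0.039-0.109i$ | $0.197-0.005i$ |
| 6 | $-0.0017+0.0046i$ | $0.0054+0.0042i$ | $0.007-0.049i$ | $0.076+0.015i$ |
| 7 | $-0.0008+0.0012i$ | $0.0015+0.0011i$ | $0.014-0.017i$ | $0.026+0.017i$ |
| 8 | $-0.0003+0.0003i$ | $0.0004+0.0004i$ | $0.010-0.002i$ | $0.007+0.012i$ |
| 9 | $-0.0001+0.0000i$ | $0.0001+0.0002i$ | $0.005+0.002i$ | $0.000+0.006i$ |
| Sum | $-3.2385-10.9565i$ | $0.2663+1.1560i$ | $64.366+139.509i$ | $66.477+45.983i$ |
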